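# Nash equilibria are CLS-complete in sparse bipartite coordination games and two-origin congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Panageas and Yan proved that finding a mixed Nash equilibrium is CLS-complete in network coordination games and in linear network congestion games. Their coordination games have unbounded degree, and their congestion games have unboundedly many origins. We determine the exact threshold for both parameters. Coordination games are CLS-complete at maximum degree three, and with binary actions on bipartite graphs of maximum degree four. Linear congestion games are CLS-complete on planar acyclic networks with two origins. The proof is a direct reduction from End-of-Potential-Line.

## 1. Known results and new results

In a *network coordination game*, the players are the vertices of a graph. Each edge carries a two-player game with a common payoff, and each player receives the sum of the payoffs on its edges.

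In a *linear network congestion game*, each player chooses a path from its origin to its destination in a directed graph. An edge $e$ used by $k$ players costs each of them $\alpha_ek$, where $\alpha_e\ge0$.

In both cases we seek an exact, possibly mixed, Nash equilibrium.

**Previous work.** The complexity of these problems was left open in [CD11, DP11]. Babichenko and Rubinstein [BR21] proved CLS-hardness for identical-interest interactions among five players. Fearnley, Goldberg, Hollender and Savani proved that CLS = PPAD ∩ PLS [FGHS22], and that finding a KKT point of a quadratic over a box is CLS-complete [FGHS25].

The best results I know for our problems are those of Anagnostides, Panageas and Yan [APY26]. They prove CLS-completeness for binary-action network coordination games, for KKT points of multilinear quadratics, and for linear network congestion games. Their reduction couples two adjacent control variables to an entire copy of a quadratic program, so its graph has unbounded degree and is not bipartite. Their congestion games have unboundedly many origins.

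Hardness at bounded degree was known for different problems: *pure* equilibria, through Local Max-Cut at degree five [ET11], and *min-max* stationary points [BCCH26]. A recent preprint [DFI26], whose full text I could not consult, concerns quadratic programs with polynomially bounded coefficients. For multilinear quadratics with integer coefficients, that regime is solved in polynomial time by best-response dynamics.

**New results.**

**Theorem 1.** Finding a Nash equilibrium of a binary-action network coordination game is CLS-complete on bipartite graphs of maximum degree four. Equivalently, it is CLS-complete to find a KKT point of $x^{\mathsf T}Qy+a^{\mathsf T}x+b^{\mathsf T}y$ over $[0,1]^n\times[0,1]^n$, where $Q$ has at most four nonzero entries in each row and column.

**Theorem 2.** Finding a Nash equilibrium of a network coordination game is CLS-complete

- (a) on bipartite graphs of maximum degree three, with at most four actions per player;
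- (b) on subgraphs of the planar hexagonal lattice, with a constant number of actions per player.

At maximum degree two the problem is solvable in polynomial time, for any number of actions.

**Theorem 3.** Finding a Nash equilibrium of a linear network congestion game is CLS-complete on planar acyclic networks with only two origins. With one origin it is solvable in polynomial time.

The two algorithmic statements are standard. They show that degree three and two origins are optimal, unless CLS is solvable in polynomial time.

Bipartiteness also gives hardness for two players.

**Corollary.** Finding a Bayes–Nash equilibrium is CLS-complete in two-player common-payoff Bayesian games with two actions and independent uniform types.

Indeed, let types $i,j\in[n]$ playing $\sigma,\tau\in\{0,1\}$ receive $n^2Q_{ij}\sigma\tau+na_i\sigma+nb_j\tau$. The expected payoff is the polynomial of Theorem 1. Conversely, every such game has an expected payoff of that bilinear form, up to a constant and with $Q$ unrestricted.

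**Credit for ideas.** Simulating circuits with geometrically decreasing weights, with weak feedback to the inputs, comes from PLS reductions [SY91, ET11]. Moving forward on a line and back toward the start elsewhere is the principle of the continuous constructions in [HY20, FGHS22]. Our congestion network is a variant of the grid of [ARV08]. We do not use the hardness results of [FGHS25] or [APY26], so the argument also reproves them.

## 2. Preliminaries

All the problems above lie in CLS = PPAD ∩ PLS. Pure equilibria give membership in PLS, and exact equilibria are known to be in PPAD; see [DP11, FHHH24, APY26]. It remains to prove hardness.

Let $\Phi$ be a multilinear quadratic in variables ranging over $[0,1]$. We call the variables *nodes* and use the same letter for a node and its value. Two nodes are adjacent if their product occurs in $\Phi$. The *field* of $v$ is $h_v=\partial\Phi/\partial v$. An *equilibrium* is a point at which, for every $v$,

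$$h_v>0\Rightarrow v=1,\qquad h_v<0\Rightarrow v=0.$$

These are the KKT conditions for maximizing $\Phi$. They are also the Nash conditions of a binary-action coordination game on the same graph. To see this, put each quadratic monomial on its edge, and put each linear monomial on any edge at its node, where it does not affect the other endpoint's incentives. A common affine rescaling brings the payoffs into $[0,1]$.

We reduce from the following problem.

**End-of-Potential-Line.** Circuits describe a directed graph on $\{0,1\}^m$ with in-degrees and out-degrees at most one. They return the successor and the predecessor of a vertex, or report that there is none. They also return a *level* $V(y)\in\{0,\dots,2^n-1\}$, which increases by exactly one along each edge. The vertex $0^m$ has level $0$ and has a successor. A *solution* is a vertex other than $0^m$ with exactly one neighbor.

This problem is CLS-complete by Göös et al. [G+24, Theorem 1]. It is their grid formulation (Definition 1), with columns as levels and with sinks reported directly.

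## 3. The construction

Here is the idea. The game stores a level and two vertices. It can hold a certificate $A$ that it stores a valid vertex, or a certificate $B$ that it stores a valid edge. A certificate locks the bits it depends on and leaves free the bits needed for the next step. There is a large reward for holding a certificate.

In a mixed equilibrium, a certificate can be held by a tiny probability without the reward being collected. We do not try to exclude this. Instead, a controller walks forward when the reward is collected and backward when it is not. In either case it can stop only at the end of a line.

### 3.1 The lock circuit

The *bits* consist of two registers $y_0,y_1\in\{0,1\}^m$ and a counter $g\in\{0,1\}^n$. The counter is the Gray code of an integer $\ell$. That is, the binary digits of $\ell$, most significant first, are $\ell_k=g_1\oplus\dots\oplus g_k$. Put $p=\ell\bmod2$. We use the following elementary fact.

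**(G)** The Gray codes of $L$ and $L+1$ differ in exactly one position $k$. The $k$-th binary digit is $0$ in $L$ and $1$ in $L+1$.

Each bit $z$ has two nodes $z^0,z^1$, called its *rails*. Under an assignment of the bits, $z^a$ is *true* if $z=a$. A *lock circuit* is a monotone circuit on the rails with two kinds of gates:

- AND gates with one or two inputs, a one-input gate being called a *copy*;
- *union* gates $u\sqcup u'$, which are ORs of two inputs that are never both true under any assignment.

The *consumers* of a node are the gates that take it as an input. Fix an assignment and a true gate $t$. Its *certificate* $\Pi(t)$ is the set of nodes with a directed path of true nodes to $t$, including $t$ itself. Its *support* is the set of bits with a rail in $\Pi(t)$.

**Lemma 1.** One can construct in polynomial time a lock circuit with outputs $t_A,t_B$ such that:

- $t_A$ is true iff $y_p$ is not isolated and $V(y_p)=\ell$. Its support then consists of $g$ and $y_p$.
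- $t_B$ is true iff $y_0,y_1$ are neighbors, $V(y_0)$ is even, and $\ell\in\{V(y_0),V(y_1)\}$. Its support then consists of all bits except the *free bit* $g_k$, where $k$ is the position at which the Gray codes of the two levels differ.

In particular, if $t_B$ is true then so is $t_A$.

*Proof.* Take an AND/NOT circuit for a predicate $f$ that reads only a set $I$ of bits. Represent each wire $w$ by two nodes $w^0,w^1$, exactly one of which is true. Negation swaps them. For $w=u\wedge v$, put $w^1=u^1\wedge v^1$ and $w^0=u^0\sqcup(u^1\wedge v^0)$. Then

$$\langle f\rangle_I=f^1\wedge\bigwedge_{z\in I}(z^0\sqcup z^1)$$

is true iff $f$ holds, and its support is then exactly $I$.

Let $t_A$ be the union, over $i\in\{0,1\}$, of these gates for the predicate "$p=i$, $y_i$ is not isolated, and $V(y_i)=\ell$", with $I$ consisting of $g$ and $y_i$.

Let $t_B$ be the union, over $k\in[n]$, of these gates for the following predicate, with $I$ consisting of all bits but $g_k$: "$y_0,y_1$ are neighbors, $V(y_0)$ is even, the Gray codes of their levels differ at position $k$, and $g$ agrees with them elsewhere".

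In both unions the predicates are mutually exclusive. ∎

Insert copies so that each rail has exactly one consumer, which is a copy, each copy has at most two consumers, and each two-input gate has at most one. Inserting copies changes neither truth values nor supports. The gates of this circuit are the *lock gates*.

For $M\in\{A,B\}$ add nodes $o_M$ and $r_M$. We treat $o_M$ as the only consumer of $t_M$, and $r_M$ as the only consumer of $o_M$, but we do not call them lock gates. Define *deficits* by

$$\Delta_v=\sum_{u\text{ input of }v}(1-u)\quad\text{for an AND gate},\qquad \Delta_{u\sqcup u'}=1-u-u',$$

$$\Delta_{o_M}=1-t_M,\qquad \Delta_{r_M}=1-o_M.$$

Add one more node $s$, and write $s_A=1-s$ and $s_B=s$. The first part of $\Phi$ is

$$-W_*\sum_z z^0z^1-\sum_vW_v\,v\,\Delta_v+\sum_{M}(Ps_M-\rho)\,r_M. \tag{1}$$

The middle sum is over the lock gates and the nodes $o_M,r_M$. The constants are fixed in Section 3.4.

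### 3.2 The controller

The controller is an acyclic circuit of *signal gates*. A signal gate $e$ has a weight $a_e>0$ and contributes $a_e\,e\,\theta_e$ to $\Phi$. In terms of its inputs $u,u'$:

| gate | copy | NOT | OR | AND |
|---|---|---|---|---|
| $\theta_e$ | $u-\frac12$ | $\frac12-u$ | $u+u'-\frac12$ | $u+u'-\frac32$ |

Every node $v$ of Section 3.1 has its own *driver* $\omega_v$. This is a signal copy that feeds no other gate and contributes the additional term

$$\frac{a_{\omega_v}}{20}\,v\,(2\omega_v-1).$$

There are no other terms in $\Phi$.

To *drive $v$ by* a signal is to feed that signal to $\omega_v$. To *drive a bit $z$ toward $c$* is to drive $z^1$ by $c$ and $z^0$ by $\neg c$. A *sensor* of $v$ is a signal copy with input $v$. To *read* a bit $z$ is to attach a sensor to $z^0$ and negate its output.

The controller has the following stages, in order. Bit names refer to the values read.

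1. Compute the *direction* $D=r_A\vee r_B$ with a single OR gate.
2. For $k=1,\dots,n$: drive $g_k$ toward $D\oplus\ell_{k-1}$, where $\ell_0=0$. Then read $g_k$ and compute $\ell_k$.
3. Compute $\beta=\neg D\wedge[\ell=0]$ and $E_i=\neg\beta\wedge[p=i]$ for $i=0,1$. For each bit $z$ of $y_i$, add the AND gate $z^1\wedge E_i$, called a *probe*. Let $q\in\{0,1\}^m$ be the coordinatewise OR of the two strings of probes.
4. Let $c$ be the successor of $q$ if $D=1$, and its predecessor if $D=0$. Compute a flag $\varepsilon$ saying whether this neighbor exists. If it does not, put $c=0^m$.
5. Drive both registers toward $c$. Then read both. Compute $\varphi_B=\varepsilon\wedge[y_{1-p}=c]$ and $\varphi_A=\neg\varphi_B$.
6. Drive $o_M$ and $r_M$ by $\varphi_M$, and drive $s$ by $\varphi_B$. Then attach a sensor $\hat o_M$ to each $o_M$.
7. Using the displayed AND and OR gates, compute
$$\kappa=(\varphi_A\wedge\hat o_B)\vee(\varphi_B\wedge\hat o_A)\vee(\beta\wedge[y_0=0^m]). \tag{2}$$
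Drive every lock gate by $\kappa$.

Use copies so that each signal gate has at most three neighbors.

### 3.3 Degree and bipartiteness

Every node has degree at most four:

- A rail is adjacent to the other rail of its bit, its consumer, its driver, and at most one sensor or probe.
- A lock gate has at most three inputs and consumers in total, and a driver.
- The node $o_M$ is adjacent to $t_M$, $r_M$, its driver and its sensor.
- The node $r_M$ is adjacent to $o_M$, $s$, $D$ and its driver.
- The node $s$ and the signal gates have degree at most three.

A *lock wire* is an input edge of a lock gate, or an edge $t_Mo_M$. A *signal wire* is an edge between two signal gates. Any wire can be subdivided by copies of the corresponding kind. A new lock copy gets its own driver, fed from $\kappa$. If we subdivide $t_Mo_M$, the last copy becomes $t_M$. The result is still a construction of the form described above.

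The edges that are not wires form components of bounded size. Their only cycle is the four-cycle $r_A,s,r_B,D$. Fix a proper two-coloring of these components.

First subdivide each lock wire two or three times, as needed to extend the coloring. Next add the new drivers and the copies of $\kappa$ that feed them. Finally subdivide each signal wire two or three times, again extending the coloring. The graph is now bipartite.

### 3.4 Weights

Number the signal gates $1,\dots,N$ in topological order, with $D$ first and with each sensor after the driver of the node it senses. The order of the stages allows this. There is no such requirement on probes. Put

$$a_i=100^{N+1-i},\qquad \rho=a_D=100^N,\qquad P=100\rho.$$

Number the lock gates and the nodes $o_M,r_M$ as $1,\dots,N'$ in topological order. Put $W_j=P^2\,100^{N'-j}$ and $W_*=P^2\,100^{N'}$. All coefficients of $\Phi$ are integers of polynomial bit length.

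For a node $v$ of Section 3.1, let $\pi_v$ be the total contribution of its driver, sensor and probe to $h_v$. Then $|\pi_v|\le\rho$. Sensors and probes contribute nonnegatively, and a sensor of $v$ has weight at most $a_{\omega_v}/100$. Hence

$$\omega_v=1\ \Rightarrow\ \pi_v\ge1,\qquad \omega_v=0\text{ and }v\text{ has no positive probe}\ \Rightarrow\ \pi_v\le-1. \tag{3}$$

With $v'$ ranging over the consumers of the node in question, the fields are

$$\begin{aligned}
h_{z^a}&=-W_*z^{1-a}+W_{v'}v'+\pi_{z^a},\\
h_v&=-W_v\Delta_v+\textstyle\sum_{v'}W_{v'}v'+\pi_v\qquad(v\text{ a lock gate or }o_M),\\
h_{r_M}&=-W_{r_M}\Delta_{r_M}+Ps_M-\rho(1-D)+\pi_{r_M},\\
h_s&=P(r_B-r_A)+\pi_s.
\end{aligned}$$

## 4. Proof of Theorem 1

Fix any equilibrium. Call a value *low* if it is at most $0.1$, and *high* if it is at least $0.9$.

In each of the first three field formulas, the terms after the first have total absolute value at most one tenth of the leading weight. Therefore

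$$z^a\text{ high}\ \Rightarrow\ z^{1-a}=0,\qquad v>0\ \Rightarrow\ \Delta_v\le0.1. \tag{4}$$

Define an assignment of the bits by setting $z=1$ iff $z^1$ is high. By (4), every high rail is true. From now on, $y_0,y_1,\ell,p$, truth and certificates all refer to this assignment. **We prove that $y_p$ is a solution.**

**Lemma 2 (signals).** If each input of a signal gate is low or high, the gate has exactly the correct Boolean value. An AND gate with one low input equals $0$, and an OR gate with one high input equals $1$, whatever the other input is.

*Proof.* The field of $e$ differs from $a_e\theta_e$ by at most $a_e/10$. In every listed case, $\theta_e$ has the correct sign and $|\theta_e|\ge0.3$. ∎

We use Lemma 2 without further mention. Call $M\in\{A,B\}$ *active* if $t_M>0$.

**Lemma 3 (locks).**

- (a) Every positive lock gate is true, and all deficits are nonnegative.
- (b) If $M$ is active, every rail in $\Pi(t_M)$ equals $1$.
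- (c) If $r_M\ge1/P$, then $o_M=1$.
- (d) If $\kappa=1$, $t_M$ is true, and every rail in $\Pi(t_M)$ equals $1$, then $t_M=1$.
- (e) Suppose $\kappa=0$. Then every active $M$ has $o_M>0$, and every rail with a positive consumer lies in $\Pi(t_M)$ for some active $M$.

*Proof.* (a) Use induction in topological order. By (4), a positive AND gate has high inputs, so these are true. A positive union has a positive input, which is a gate and is therefore true.

The inputs of a union are not both true, so at most one is positive. Its deficit is thus nonnegative, as all other deficits plainly are. It also follows that every true input of a positive gate is high.

(b) By the last observation, all nodes of $\Pi(t_M)\setminus\{t_M\}$ are high. So a rail in $\Pi(t_M)$ has a high consumer $v'$, and the other rail of its bit is zero. Its field is at least $0.9W_{v'}-\rho>0$.

(c) By (4), $o_M$ and $t_M$ are high. The rails of $\Pi(t_M)$ equal $1$ by (b). In topological order, each gate of $\Pi(t_M)$ has deficit zero and a high consumer, so it equals $1$. Hence $\Delta_{o_M}=0$ and $h_{o_M}\ge W_{r_M}/P-\rho>0$.

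(d) In topological order, each gate of $\Pi(t_M)$ has deficit zero. By (3) its field is at least $1$, so it equals $1$.

(e) By (a) and (3), a lock gate with no positive consumer has a negative field. So from any positive lock gate we can follow positive consumers to some $t_M$ and then to $o_M$. The lock gates on this path are true. A rail with a positive consumer is high, so it is true too. ∎

**Lemma 4 (driven bits).** Suppose a bit $z$ is driven toward a Boolean value $a$ and has no positive probe. Then the controller reads $z$ correctly. If $z=a$, then $z^a=1$, and we say that $z$ *obeys*. If $z\ne a$, the consumer of $z^{1-a}$ is positive.

*Proof.* If $z^{1-a}=0$, then $h_{z^a}\ge1$ by (3), so $z^a=1$. If $z^{1-a}>0$, then (3) forces its consumer to be positive. By (4), $z^{1-a}$ is then high and $z^a=0$. In both cases one rail is high and the other is zero, so the reading is correct. ∎

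Write $M'$ for the element of $\{A,B\}$ other than $M$.

**Lemma 5 (direction and handover).**

- (a) $D\in\{0,1\}$. If $D=0$, both $r_A$ and $r_B$ are low.
- (b) If $\varphi_M=1$, $\varphi_{M'}=0$ and $t_M=1$, then $D=1$ and $r_{M'}=0$.

*Proof.* For either $M$ we have

$$r_M\ge1/P\ \text{ and }\ s_M\ge\tfrac12\quad\Rightarrow\quad r_M=1, \tag{5}$$

because Lemma 3(c) gives $h_{r_M}\ge P/2-2\rho>0$.

(a) If both $r_A$ and $r_B$ are low, then $D=0$. Suppose instead that $r_M>0.1$. If $s_M\ge\frac12$, then $r_M=1$ by (5). Otherwise $s_{M'}>\frac12$, and the equilibrium condition for $s$ gives $P(r_{M'}-r_M)+\rho\ge0$. Then $r_{M'}\ge0.09$, so $r_{M'}=1$ by (5). In either case $D=1$.

(b) By (3), $o_M=1$. Also by (3), the derivative of $\Phi$ in the direction of increasing $s_M$ is at least $P(r_M-r_{M'})+1$.

Suppose $D=0$. Then $r_M<1$, so $0\ge h_{r_M}\ge Ps_M-\rho$, which gives $s_M\le0.01$. Since $s_M<1$, we get $P(r_M-r_{M'})+1\le0$, and so $r_{M'}\ge1/P$. Now (5) gives $r_{M'}=1$, contradicting $D=0$.

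So $D=1$. Then $h_{r_M}\ge1$, whence $r_M=1$ and therefore $s_M=1$. Thus $s_{M'}=0$ and $h_{r_{M'}}\le-1$. ∎

We now decode the equilibrium.

**Step 1: the counter.** The direction $D$ is Boolean. By Lemma 4 and induction on $k$, each counter bit is driven toward a Boolean value and is read correctly. Moreover,

$$g_k\text{ obeys}\iff\ell_k=D. \tag{6}$$

So $\beta,E_0,E_1$ are Boolean and correctly computed. We also note from (4) that

$$\text{neither }A\text{ nor }B\text{ active}\quad\Rightarrow\quad o_M=r_M=\hat o_M=0\text{ for both }M,\text{ and }D=0. \tag{7}$$

**Step 2: the case $\beta=1$.** Here $D=0$, $\ell=0$ and $p=0$. All probes are zero, so $q=0^m$. This vertex has no predecessor, so $\varepsilon=0$ and $c=0^m$. Lemma 4 applies to both registers, and $\varphi_A=1$, $\varphi_B=0$.

Suppose $y_0=0^m$. Then $\kappa=1$ by (2), $t_A$ is true, and all bits of $g$ and $y_0$ obey. Lemma 3(d) gives $t_A=1$, and Lemma 5(b) gives $D=1$, a contradiction. So $y_0\ne0^m$.

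If neither $A$ nor $B$ were active, (7) and (2) would give $\kappa=0$. By Lemmas 3(e) and 4, every bit of $y_0$ would then obey, which we have just excluded. So one of them is active. By Lemmas 3(a) and 1, $y_0$ is a non-isolated vertex of level $0$. It has no predecessor and differs from $0^m$, so it is a solution.

From now on assume $\beta=0$.

**Step 3: some certificate is active.** Otherwise (7) and (2) give $D=\kappa=0$, even if other signals are fractional. By Lemmas 3(e) and 4, every counter bit obeys. Then (6) gives $\ell=0$, so $\beta=1$, a contradiction.

It follows that $y_p$ is a non-isolated vertex of level $\ell$. By Lemma 3(b) and (4), its true rails equal $1$ and its other rails equal $0$. So $y_p$ is read correctly, and its probes return $y_p$.

The probes of $y_{1-p}$ are zero. Hence $q=y_p$, the values $c$ and $\varepsilon$ are correct, and Lemma 4 applies to $y_{1-p}$. Therefore $\varphi_A$ and $\varphi_B$ are Boolean and correct. Let $M$ be the index with $\varphi_M=1$.

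**Step 4: $o_{M'}=0$.** Suppose $o_{M'}>0$. Its driver is zero, so (3) forces $r_{M'}>0$. By (4), $o_{M'}$ is high and $M'$ is active. Hence $\hat o_{M'}=1$ and $\kappa=1$. We verify the remaining hypotheses of Lemma 3(d) for $M$.

- Suppose $M=B$. Since $A$ is active, the true rails of $g$ and $y_p$ equal $1$. Since $\varphi_B=1$, the register $y_{1-p}=c$ is a neighbor of $y_p$, and its bits obey. So $t_B$ is true and all true rails equal $1$.
- Suppose $M=A$. Since $B$ is active, $t_A$ is true, and all true rails equal $1$ except possibly that of the free bit $g_k$. The vertex $y_{1-p}$ is a neighbor of $y_p$. Since $\varphi_B=0$, it is not the neighbor in direction $D$. Its level is therefore $\ell-1$ if $D=1$, and $\ell+1$ if $D=0$. By (G), $\ell_k=D$. By (6), $g_k$ obeys, so its true rail equals $1$ as well.

Thus $t_M=1$. Lemma 5(b) gives $r_{M'}=0$, a contradiction.

**Step 5: conclusion.** We now have $\hat o_{M'}=\varphi_{M'}=\beta=0$, so $\kappa=0$. By Lemma 3(e), $M'$ is not active, and hence $M$ is. By Lemmas 3(e) and 4, every bit of $g$ or $y_{1-p}$ outside the support of $t_M$ obeys.

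Suppose $M=B$. Then $y_{1-p}=c$ has level $\ell+1$ if $D=1$, and $\ell-1$ if $D=0$. By (G), the free bit $g_k$ has $\ell_k\ne D$. It does not obey, although it is outside the support. This is impossible.

So $M=A$. All bits of $y_{1-p}$ obey, so $y_{1-p}=c$. Since $\varphi_B=0$, we must have $\varepsilon=0$. Thus the non-isolated vertex $y_p$ has no neighbor in direction $D$, and so has exactly one neighbor.

Finally, if $y_p=0^m$, then $\ell=0$, and $\beta=0$ forces $D=1$. But $0^m$ has a successor, contradicting $\varepsilon=0$. So $y_p$ is a solution, and Theorem 1 follows. ∎

## 5. Proof of Theorem 2

**Merging players.** Partition the nodes of $\Phi$ into independent sets. Replace each class $C$ by one player with action set $\{0,1\}^C$. Put each quadratic monomial on the edge between its two classes, and treat linear monomials as before.

No monomial contains two nodes of the same class. So, given the other players' strategies, a player's payoff from an action $\sigma$ is $\sum_{v\in C}\sigma_vh_v$ plus a constant, where the fields are evaluated at the marginal probabilities. A best response optimizes each coordinate separately. Hence the marginals of any Nash equilibrium of the merged game form an equilibrium of $\Phi$.

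**(a)** Take the bipartite graph of Section 3.3. For each node $v$ of degree four, choose a neighbor $b$ of degree at most three:

- for a rail or $o_M$, its sensor or probe;
- for a lock gate, the last copy inserted on one of its input wires;
- for $r_A$, the node $s$;
- for $r_B$, the node $D$.

If $b$ is a lock copy or $s$, let $b'$ be its driver. Otherwise let $b'$ be the first copy inserted on an output wire of $b$. Let $a$ be the driver of $v$, and let $a'$ be the last copy inserted on the input wire of $a$.

The nodes $a,a',b'$ have degree two. Every wire was subdivided at least twice, so all the chosen nodes are distinct, over all $v$.

Merge $\{a,b\}$, and merge $\{a',b'\}$. Each pair lies on one side of the bipartition, so it is independent and the merged graph is bipartite. The degrees are as follows:

- The node $v$ now has at most three neighbors.
- The class $\{a,b\}$ is adjacent to $v$, to $\{a',b'\}$, and to at most one other class.
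- The class $\{a',b'\}$ is adjacent to $\{a,b\}$ and to at most two other classes.

No other degree increases. Each player has at most four actions.

**(b)** Start from the construction before subdivision, omitting for now the drivers of the lock gates. The non-wire edges split the nodes into $K$ bipartite components of bounded size. Each component meets $O(1)$ wires.

View the hexagonal lattice as the square grid with alternate vertical edges removed, and take a connected patch of side $O(K)$. Using its two-coloring, map the $i$-th component to the horizontal edge at position $(10i,10i)$.

Route each wire from component $i$ to component $j$ by a walk of positive length between the images of its ends. The walk runs along row $10i$ and then within columns $10j$ and $10j+1$. Subdivide the wire with one copy for each interior vertex of the walk. Each lattice vertex is used $O(1)$ times.

Now distribute $\kappa$ by signal copies along a spanning tree of the patch. At each lattice vertex, the necessary fan-out and the drivers of its $O(1)$ lock gates require $O(1)$ further copies. Map these back and forth along an incident edge.

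Assign weights as in Section 3.4. The proof in Section 4 holds for any choice of subdivisions. We have mapped adjacent nodes to adjacent lattice vertices, with $O(1)$ nodes at each vertex. The preimages of the vertices are therefore independent sets of bounded size, and merging them proves (b).

**Degree two.** The graph is a disjoint union of paths and cycles. Dynamic programming finds a pure profile maximizing the sum of the edge payoffs; on a cycle, first enumerate one player's action. Such a profile is a Nash equilibrium. ∎

## 6. Proof of Theorem 3

By Theorem 1, we may reduce from finding an equilibrium of

$$\Phi=\sum_{i,j\in[n]}Q_{ij}x_iy_j+\sum_ia_ix_i+\sum_jb_jy_j.$$

Call $\alpha_e$ the *slope* of edge $e$, and put $C=\max_{i,j}|Q_{ij}|$.

**The network.** Take a $2n\times2n$ grid whose edges point right and down and have slope zero. Number the rows from the top and the columns from the left. For $\sigma,\tau\in\{0,1\}$, row $2i-1+\sigma$ represents $x_i=\sigma$, and column $2j-1+\tau$ represents $y_j=\tau$.

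Replace the grid point where this row and column meet by an edge of slope $C-Q_{ij}\sigma\tau\ge0$. Incoming edges enter its tail, and outgoing edges leave its head.

Let $R_r$ be the sum of the slopes in row $r$. Choose $K>0$ at least as large as every $R_r+|a_i|$ and every analogous quantity for columns. Put $L=(2n+3)K$.

There are $n$ row players, with a common origin $S$ to the left of the grid. Row player $i$ has a destination $T_i$ to the right. For each row $r=2i-1+\sigma$, add

- an entry edge from $S$ to the start of the row, of slope $(2n-r)L$;
- an exit edge from the end of the row to $T_i$, of slope $rL+(K-R_r-a_i\sigma)$.

The quantity in the last parentheses lies in $[0,2K]$.

Add $n$ column players symmetrically, with a common origin above the grid, destinations below it, and $b_j$ in place of $a_i$. The network is planar and acyclic and has two origins.

**Equilibrium paths are straight.** A path of row player $i$ enters at some row $r$ and exits at a row $r'\ge r$, where $r'\in\{2i-1,2i\}$. If $r=r'$, the path runs straight along that row. If $r<r'$, its entry and exit edges alone cost at least $(2n+1)L$.

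Fix a Nash equilibrium. We show by downward induction on $i$ that row player $i$ uses only straight paths.

Consider the entry edges of rows $2i-1$ and $2i$. Row players with a smaller index cannot use them, since paths never move up. Those with a larger index do not use them, by induction. Column players cannot reach them. The exit edges to $T_i$ are also available only to player $i$.

There are $2n$ players in total, so a straight path costs player $i$ at most

$$2nL+2K+2nK<(2n+1)L.$$

Every other path therefore has probability zero. The same argument applies to the column players.

**Decoding.** Let $x_i$ be the probability that row player $i$ uses row $2i$, and define $y_j$ likewise. Row $2i-1+\sigma$ shares exactly one edge with each column player's path. Its expected cost to player $i$ is

$$2nL+K-a_i\sigma+\sum_j(C-Q_{ij}\sigma y_j)=2nL+K+nC-\sigma\,\frac{\partial\Phi}{\partial x_i}.$$

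The symmetric formula holds for columns. So the Nash conditions say exactly that $(x,y)$ is an equilibrium of $\Phi$. This proves hardness.

**One origin.** We use the argument of [FPT04]. Replace each edge $e$ by parallel unit-capacity edges of costs $\alpha_e,2\alpha_e,\dots$, one for each player. Compute an integral minimum-cost flow from the origin, with one unit of demand at each player's destination. Decomposing it into paths gives a profile that minimizes Rosenthal's potential. This profile is a pure Nash equilibrium. ∎

## 7. What remains open

The thresholds for the degree and for the number of origins are now exact. This paper does not settle coordination games of degree three with only two or three actions. It also does not settle congestion games in which the numbers of origins and destinations are both bounded.
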